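\documentclass[onecolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Relativistic Stellar Resonances from Gravitationally Focused Ultralight Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The oscillating pressure of ultralight dark matter can drive the radial modes of a relativistic star. The existing calculation uses the Cowling approximation and a homogeneous, monochromatic field, and gives an amplitude proportional to the quality factor $\mathcal Q$ of the mode. We remove all three approximations and derive the amplitude in full general relativity, to first order in the dark matter stress-energy. For neutron stars the result reduces to a closed form. Gravitational focusing strengthens the driving by a factor of about $500$, while the halo's velocity dispersion slows the growth to $\sqrt{\mathcal Q}$ above $\mathcal Q\approx5\times10^6$. We also derive a nearly saturated upper bound that holds for any damping history. For a typical star at the local dark matter density, it limits the fractional surface-temperature fluctuations to about $10^{-21}$.
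\end{abstract}

\maketitle

\section{Introduction}

If dark matter consists of bosons much lighter than an electronvolt, its occupation numbers in galaxies are so large that it behaves as a classical field~\cite{Hui,Ferreira}. Candidates for such ultralight dark matter (ULDM) include the axion-like particles of string compactifications~\cite{Axiverse}. A scalar of mass $m$ has a pressure that oscillates at angular frequency $2m$, and the resulting gravitational field perturbs pulsar signals~\cite{KR} and binary orbits~\cite{Blas}.

The same field acts on stars. Brito, Cardoso and Okawa noted that a bosonic core could resonate with its host~\cite{Brito}. Sakstein and Saltas calculated the resonant response of Newtonian stars to halo ULDM~\cite{SS}, and Liang and Sakstein treated the slow, stochastic density fluctuations~\cite{LS}. Oishi, Reyes and Sakstein (ORS) extended the resonance at $2m$ to the radial modes of relativistic stars~\cite{ORS}. For a neutron star of density $\rho_{\rm NS}$ in a halo of density $\rho_\phi$, they estimated the surface-temperature fluctuations as
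\begin{equation}\label{eq:ORS}
\Delta T/T\sim(\rho_\phi/\rho_{\rm NS})\,\mathcal Q ,
\end{equation}
with quality factors $\mathcal Q$ between $10^2$ and $10^{13}$.

Three approximations underlie this result, and each of them matters. First, the Cowling approximation omits the self-gravity of the mode, which changes the fundamental radial frequency at order unity. Second, the field is taken to be unaffected by the star. For a star of mass $M$ and a halo speed $v$ this requires $2\pi GMm\ll v$, whereas a resonant neutron star has $2\pi GMm\approx0.3$. Third, the field is taken to be monochromatic, which requires $\mathcal Qv^2\ll1$.

In this work we solve the problem without these approximations. We integrate the perturbed Einstein equations by quadrature and obtain the mode amplitude for any equation of state and halo velocity distribution, Eq.~\eqref{eq:exact}. For a neutron star in a Maxwellian halo it reduces to the closed form \eqref{eq:main}, which replaces Eq.~\eqref{eq:ORS} and scales differently with both the stellar and the halo parameters. We then bound the signal independently of the poorly known damping, Eq.~\eqref{eq:ceiling}.

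Several ingredients are known separately. The free pulsation equation is due to Chandrasekhar~\cite{Chandra,MTW} and has been extended to several gravitationally coupled fluids~\cite{Kain}. Relativistic mode excitation has been developed for tidal driving~\cite{Miao1,Miao2,GS}. Kim and Lenoci described the focusing of stochastic wave dark matter by a Newtonian point mass~\cite{KL}, and the same Sommerfeld factor appears in Unruh's study of black hole absorption~\cite{Unruh}. The spectrum of $\phi^2$ near $2m$ is known in flat space~\cite{Boddy,Gan}.

Section~\ref{sec:response} derives the stellar response. Section~\ref{sec:obs} converts it into surface-temperature fluctuations and establishes the bound. We conclude in Section~\ref{sec:concl}. We set $\hbar=c=1$.

\section{Stellar Response in Full General Relativity}
\label{sec:response}

We consider a non-rotating, radially stable, perfect-fluid star that interacts with the scalar only through gravity. At first order in the scalar's stress-energy, the scalar propagates on the unperturbed stellar spacetime, and the fluid and metric respond linearly to it. We specify the source and the background, find the field inside the star, and then solve for the response.

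\subsection{Dark Matter Source}

The field obeys $(\Box-m^2)\phi=0$. We use the standard random-phase description of a virialized halo~\cite{Foster,KL},
\begin{equation}\label{eq:field}
\phi={\rm Re}\sum_{\mathbf k}c_{\mathbf k}U_{\mathbf k}(\mathbf x)e^{-i\omega t},
\qquad
\langle|c_{\mathbf k}|^2\rangle=\frac{2\rho_\phi}{\omega^2}f(\mathbf v)\,d^3v .
\end{equation}
Here $\omega^2=m^2+k^2$, $\mathbf v=\mathbf k/m$, and the $c_{\mathbf k}$ are independent complex Gaussian variables with uniform phases. The density $\rho_\phi$ and the normalized distribution $f$ are defined far from the star, in its rest frame. Each $U_{\mathbf k}$ is the scattering solution on the stellar spacetime with unit incident amplitude. We assume that bound states are unpopulated.

\subsection{Background Star}

The equilibrium metric is
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),
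\qquad e^{-2\lambda}=1-\frac{2GM(r)}{r},
\end{equation}
with $\nu\to0$ at infinity. Writing $w=\rho+P$ for the sum of the fluid density and pressure, the structure equations are
\begin{equation}\label{eq:TOV}
\nu'=\frac{Ge^{2\lambda}}{r^2}\left[M(r)+4\pi r^3P\right],\qquad
\nu'+\lambda'=4\pi Gr\,we^{2\lambda},\qquad P'=-w\nu' .
\end{equation}
The star has radius $R$, mass $M=M(R)$ and compactness $C=GM/R$. We also define $\alpha=GMm$.

Multipoles decouple on this background, so radial modes respond only to the spherical average of the scalar's stress-energy, which we denote by a bar. Its energy density $\varepsilon=-\bar T^t{}_t$ (upper sign) and radial pressure $p=\bar T^r{}_r$ (lower sign) are
\begin{equation}\label{eq:stress}
\varepsilon,\ p=\tfrac12\,\overline{\left[e^{-2\nu}\dot\phi^2+e^{-2\lambda}\phi'^2\pm\left(|\nabla_\perp\phi|^2+m^2\phi^2\right)\right]},
\end{equation}
where $\nabla_\perp$ is the gradient along the sphere. This source is conserved, as the Bianchi identity requires. The flat-space tensor ${\rm diag}(-\rho_\phi,P_\phi,P_\phi,P_\phi)$ used by ORS is not conserved on the stellar background, where its radial divergence is $(\rho_\phi+P_\phi)\nu'$.

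\subsection{Gravitational Focusing}
\label{sec:focus}

Expand $U_{\mathbf k}=\sum_\ell(2\ell+1)i^\ell e^{i\vartheta_\ell}u_\ell(r)P_\ell(\hat{\mathbf k}\cdot\hat{\mathbf x})$, where $\vartheta_\ell$ is the phase shift. The function $u_\ell$ is the real, regular solution of
\begin{equation}\label{eq:KG}
\frac{(r^2e^{\nu-\lambda}u_\ell')'}{r^2e^{\nu+\lambda}}
+\left[\omega^2e^{-2\nu}-m^2-\frac{\ell(\ell+1)}{r^2}\right]u_\ell=0
\end{equation}
for which $ru_\ell$ oscillates with amplitude $1/k$ at infinity. Our general result is expressed in terms of these functions. For $mR\lesssim1$ they can be found analytically, as an expansion in
\begin{equation}
\chi=\alpha mR+\alpha^2\ln\frac{1}{\alpha mR}+v^2 .
\end{equation}
The neutron star of Section~\ref{sec:obs} has $\chi\approx0.03$. We do not expand in $C$. The constants in the estimates below depend on the dimensionless stellar profile, but not on $m$ or $v$.

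Define a radial coordinate $x$ by $1/x=\int_r^\infty e^{\lambda-\nu}dr/r^2$. Then $\psi=xu_0$ obeys the exact equation
\begin{equation}\label{eq:schr}
\psi_{xx}+(r/x)^4\left(\omega^2-m^2e^{2\nu}\right)\psi=0 .
\end{equation}
Outside the star, $e^{2\nu}=1-2GM/r=e^{-2GM/x}$. The coefficient of $\psi$ can therefore be written as
\begin{equation}
k^2+\frac{2k\beta}{x}+V(x),\qquad \beta=\frac{GM(m^2+2k^2)}{k}\simeq\frac{\alpha}{v},
\end{equation}
where $|V|\lesssim\alpha^2/x^2$ outside the star and $|V|\lesssim\alpha m/x$ inside. For $V=0$ the solutions are the Coulomb functions~\cite{DLMF}
\begin{equation}
\psi_1=\frac{F_0(-\beta,kx)}{k\sqrt{\mathcal F}},\qquad
\psi_2=\sqrt{\mathcal F}\,G_0(-\beta,kx),\qquad
\mathcal F=\frac{2\pi\beta}{1-e^{-2\pi\beta}} .
\end{equation}
They have unit Wronskian and behave as $x$ and $1$ at the origin.

Since $\beta$ is large, we need to control the effect of $V$ uniformly in $\beta$. Let $L=\min[1/k,1/(k\beta)]$, so that $1\le k\mathcal FL\le1+2\pi$ and $R\ll L\le1/(\alpha m)$. With $X=\min(x,L)$ and $Y=\max[1,(x/L)^{1/4}]$, we have
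\begin{equation}
|\psi_1|\lesssim XY,\qquad|\psi_2|\lesssim Y .
\end{equation}
For $x\ge L$ these are the Liouville--Green bounds~\cite{Olver}. They are uniform because the local wavenumber exceeds $(Lx)^{-1/2}$, so the error-control integral is at most of order $\int_L^\infty\sqrt{Lx}\,dx/x^2=2$. They extend to $x\le L$ because $\int_0^Lx(k^2+2k\beta/x)dx\le5/2$.

Now vary parameters, $\psi=u_0(0)(a_1\psi_1+a_2\psi_2)$, with $(a_1,a_2)=(1,0)$ at the origin:
\begin{equation}
\partial_xa_1=-V\psi_2(a_1\psi_1+a_2\psi_2),\qquad
\partial_xa_2=V\psi_1(a_1\psi_1+a_2\psi_2).
\end{equation}
Because $X$ is nondecreasing, $N=|a_1|+|a_2|/X$ satisfies $N\le1+{\rm const}\int_0^x|V|XY^2N\,dx$. The bounds on $V$ give $\int_0^\infty|V|XY^2dx=O(\chi)$, so Gr\"onwall's inequality implies $a_1=1+O(\chi)$ and $a_2=O(\chi L)$. The normalization at infinity requires $u_0(0)^2(a_1^2+k^2\mathcal F^2a_2^2)=\mathcal F$. Hence
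\begin{equation}\label{eq:u0}
u_0(0)^2=\mathcal F\left[1+2\int_0^\infty V\psi_1\psi_2\,dx+O(\chi^2)\right]=\mathcal F\,[1+O(\chi)] .
\end{equation}
Inside the star the coefficient in Eq.~\eqref{eq:schr} is $O(\alpha m/R+k^2)$. Integrating outward from the center gives
\begin{equation}\label{eq:inside}
u_0(r)=\sqrt{\mathcal F}\,[1+O(\chi)],\qquad u_0'/m=\sqrt{\mathcal F}\,O(\alpha+v^2),\qquad r\le R .
\end{equation}

For $\ell\ge1$ the centrifugal term dominates Eq.~\eqref{eq:KG} at $r\ll L$, so $u_\ell$ grows outward and is proportional to $r^\ell$ for $R\ll r\ll L$. There it matches the Coulomb solution~\cite{DLMF}
\begin{equation}\label{eq:higher}
\frac{F_\ell(-\beta,kr)}{kr}\simeq\sqrt{\mathcal F}\,\frac{(2kr)^\ell}{(2\ell+1)!}\prod_{n=1}^\ell\sqrt{n^2+\beta^2}
\le\sqrt{\mathcal F}\,\frac{(\sqrt2\,r/L)^\ell}{(2\ell+1)!!}.
\end{equation}
The largest contribution of these waves to Eq.~\eqref{eq:stress} comes from the dipole gradient. Relative to the monopole it is of order $(mL)^{-2}=O(\alpha^2+v^2)$, which is within $O(\chi)$.

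The field is thus nearly uniform across the star, but its square exceeds the halo value by $\mathcal F$. The condition that $R$ be small compared with the de Broglie wavelength does not prevent this enhancement.

\subsection{Metric Perturbations}

Let $\xi$ be the radial displacement of the fluid, and define $\zeta$ and $h$ by
\begin{equation}
\zeta=r^2e^{-\nu}\xi,\qquad\delta\lambda=h-(\nu'+\lambda')\xi .
\end{equation}
Here $\delta\lambda$ is the full metric perturbation, including the part generated by the fluid. Baryon conservation gives the Lagrangian change in number density~\cite{MTW},
\begin{equation}
\frac{\Delta n}{n}=-\frac{(r^2e^\lambda\xi)'}{r^2e^\lambda}-\delta\lambda=-\frac{e^\nu\zeta'}{r^2}-h .
\end{equation}
For adiabatic motion with index $\Gamma_1$, the Eulerian perturbations are
\begin{equation}\label{eq:euler_pert}
\delta\rho=w\frac{\Delta n}{n}-\rho'\xi,\qquad
\delta P=\Gamma_1P\frac{\Delta n}{n}-P'\xi .
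\end{equation}
The linearized $tt$ and $rr$ Einstein equations read
\begin{align}
(re^{-2\lambda}\delta\lambda)'&=4\pi Gr^2(\delta\rho+\varepsilon),\label{eq:tt}\\
\delta\nu'&=4\pi Gre^{2\lambda}(\delta P+p)+\left(2\nu'+\frac1r\right)\delta\lambda .\label{eq:rr}
\end{align}
Equation~\eqref{eq:TOV} implies $re^{-2\lambda}(\nu'+\lambda')\xi=4\pi Gwe^\nu\zeta$ and $(we^\nu)'=\rho'e^\nu$. All terms containing $\zeta$ therefore cancel in Eq.~\eqref{eq:tt}, leaving $(re^{-2\lambda}h)'=4\pi Gr^2(\varepsilon-wh)$. This has integrating factor $e^{\nu+\lambda}$, and its regular solution is
\begin{equation}\label{eq:h}
h=\frac{4\pi Ge^{\lambda-\nu}}{r}\int_0^rr^2e^{\nu+\lambda}\varepsilon\,dr .
\end{equation}
The $tr$ equation becomes $\dot h=4\pi Gre^{2\lambda}\bar T^r{}_t$. It is satisfied because the scalar conserves energy, $r^2e^{\nu+\lambda}\dot\varepsilon=(r^2e^{\nu+\lambda}\bar T^r{}_t)'$. The angular equations follow from the Bianchi identity once the fluid's equation of motion is imposed. The metric is thus given by quadratures for any equation of state.

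\subsection{Driven Modes}

The radial Euler equation is
\begin{equation}
we^{2(\lambda-\nu)}\ddot\xi=-\delta P'-(\delta\rho+\delta P)\nu'-w\,\delta\nu' .
\end{equation}
After inserting Eq.~\eqref{eq:rr}, its right-hand side is
\begin{equation}
-e^{-\lambda-2\nu}(e^{\lambda+2\nu}\delta P)'-\nu'\delta\rho-w\left(2\nu'+\frac1r\right)\delta\lambda-4\pi Gre^{2\lambda}wp .
\end{equation}
Multiplying by $e^{\lambda+2\nu}$ and using Eq.~\eqref{eq:euler_pert}, we find
\begin{equation}\label{eq:wave}
W\ddot\zeta=\left(\Pi\zeta'+e^{\lambda+2\nu}\Gamma_1Ph\right)'+Q\zeta
-we^{\lambda+2\nu}\left[\left(\nu'+\frac1r\right)h+4\pi Gre^{2\lambda}p\right].
\end{equation}
The terms without $h$ or $p$ form Chandrasekhar's equation~\cite{Chandra,MTW}, with
\begin{equation}
\Pi=\frac{\Gamma_1Pe^{\lambda+3\nu}}{r^2},\qquad
W=\frac{we^{3\lambda+\nu}}{r^2},\qquad
Q=\frac{we^{\lambda+3\nu}}{r^2}\left[\nu'^2+\frac{4\nu'}{r}-8\pi Ge^{2\lambda}P\right].
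\end{equation}
The last bracket equals $\nu'^2+4Ge^{2\lambda}[M(r)/r^3+2\pi P]$, so $Q>0$.

The free modes satisfy $(\Pi\zeta_q')'+(Q+\Omega_q^2W)\zeta_q=0$, with $\zeta_q\propto r^3$ at the center and $\Pi\zeta_q'=0$ at the surface. They are orthogonal with weight $W$ and have inertia $I_q=\int_0^RW\zeta_q^2dr$. We normalize them by $\xi_q(R)=R$ and write $\zeta=\sum_qA_q(t)\zeta_q$, so that $A_q$ is the fractional change in the stellar radius. By Eq.~\eqref{eq:rr}, a free mode carries the metric perturbation
\begin{equation}\label{eq:modemetric}
\delta\lambda_q=-\frac{4\pi Ge^{2\lambda+\nu}}{r}w\zeta_q,\qquad
\delta\nu_q'=-\frac{4\pi Ge^{2\lambda+\nu}}{r}\left[\Gamma_1P\zeta_q'+w\left(\nu'+\frac1r\right)\zeta_q\right],
\end{equation}
where we choose $\delta\nu_q(R)=0$.

We now multiply Eq.~\eqref{eq:wave} by $\zeta_q$ and integrate by parts. No boundary terms arise, since the first parenthesis in Eq.~\eqref{eq:wave} equals $-e^{\lambda+2\nu}\Delta P$ and vanishes at the surface. Adding a phenomenological damping rate $\eta=\Omega_q/2\mathcal Q$, as ORS do, gives
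\begin{equation}\label{eq:osc}
\ddot A_q+2\eta\dot A_q+\Omega_q^2A_q=\frac{S_q}{I_q},\qquad
S_q=\int_0^R\left[r^2e^{\nu+\lambda}p\,\delta\lambda_q+\frac{re^{\nu-\lambda}h}{4\pi G}\delta\nu_q'\right]dr .
\end{equation}
One more integration by parts, using Eq.~\eqref{eq:h}, yields
\begin{equation}\label{eq:overlap}
S_q=\int_0^Rr^2e^{\nu+\lambda}\left(p\,\delta\lambda_q-\varepsilon\,\delta\nu_q\right)dr .
\end{equation}
This is the familiar coupling $\frac12T^{\mu\nu}\delta g_{\mu\nu}$, evaluated on the metric perturbation of the mode. The derivation used only conservation of the source, so it also applies to vector dark matter.

Consider first a field that equals $\phi_c\cos mt$ throughout the star, and let $\rho_c=m^2\phi_c^2/2$. The oscillating parts of Eq.~\eqref{eq:stress} are $\varepsilon=\rho_ce^{-\nu}\sinh\nu\cos2mt$ and $p=-\rho_ce^{-\nu}\cosh\nu\cos2mt$. Therefore
\begin{equation}\label{eq:g}
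\frac{S_q}{I_q}=4\pi G\rho_c\,g_q\cos2mt,\qquad
g_q=-\frac{1}{4\pi GI_q}\int_0^Rr^2e^\lambda\left(\delta\lambda_q\cosh\nu+\delta\nu_q\sinh\nu\right)dr .
\end{equation}
The integral is the variation of $\int r^2e^\lambda\cosh\nu\,dr$. In weak gravity, the driving is thus the work done by the scalar pressure as the mode changes the proper volume of space.

To determine the sign and size of the coupling $g_q$, define the positive functions
\begin{equation}
H(r)=-\int_0^rr^2e^\lambda\sinh\nu\,dr,\qquad b(r)=\int_0^rre^{\lambda-2\nu}H\,dr .
\end{equation}
Integrate the $\delta\nu_q$ term by parts, insert Eq.~\eqref{eq:modemetric}, and use $\int\Pi\zeta_q'b'\,dr=\int(Q+\Omega_q^2W)\zeta_qb\,dr$. The result is
\begin{equation}\label{eq:s}
g_q=\frac{1}{I_q}\int_0^RW\zeta_q\,s\,dr,\qquad
s=r^3\cosh\nu+e^{-\lambda}(1+r\nu')H+\left(\Omega_q^2+\frac QW\right)b .
\end{equation}
Every term in $s$ is positive, so $s>r^3e^{-\nu}/2$. The fundamental mode has no nodes, which gives the first of the inequalities
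\begin{equation}\label{eq:gbounds}
g_0>\frac{1}{2\max(\xi_0/r)},\qquad
4\pi I_qg_q^2\le\mathcal J\equiv4\pi\int_0^RWs^2dr .
\end{equation}
The second is the Cauchy--Schwarz inequality. Thus no equation of state can decouple the fundamental mode, and the coupling of any mode of given frequency is limited by an integral over the equilibrium star. In the Newtonian limit $s=r^3$ and $\mathcal J=\int\rho r^2d^3x$. The driving then reduces to the acceleration $-4\pi Gp\,r$ known from binary orbits~\cite{Blas}.

\subsection{Resonant Amplitude}

We now insert the halo field \eqref{eq:field} into Eq.~\eqref{eq:overlap}. The difference-frequency terms, which are those studied in Ref.~\cite{LS}, have frequencies of order $mv^2$. They are far from resonance when $2m\simeq\Omega_q$, and from here on $A_q$ denotes the response to the sum-frequency terms. Using tildes for the second wave of each pair, these are
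\begin{equation}
\frac{S_q}{I_q}=2\pi G\,{\rm Re}\sum_{\mathbf k,\tilde{\mathbf k}}c_{\mathbf k}c_{\tilde{\mathbf k}}\,\omega\tilde\omega\,\mathcal G\,e^{-i(\omega+\tilde\omega)t},\qquad
\mathcal G=\sum_\ell(2\ell+1)(-1)^\ell e^{i(\vartheta_\ell+\tilde\vartheta_\ell)}P_\ell(\cos\Theta)\,\mathcal G_\ell ,
\end{equation}
where $\Theta$ is the angle between the two momenta and
\begin{align}
\mathcal G_\ell=\frac{1}{8\pi G\omega\tilde\omega I_q}\int_0^Rr^2e^{\nu+\lambda}\bigg\{
&(\delta\lambda_q-\delta\nu_q)\left(e^{-2\lambda}u_\ell'\tilde u_\ell'-\omega\tilde\omega e^{-2\nu}u_\ell\tilde u_\ell\right)\notag\\
&-(\delta\lambda_q+\delta\nu_q)\left[m^2+\frac{\ell(\ell+1)}{r^2}\right]u_\ell\tilde u_\ell\bigg\}dr .
\end{align}
In the mean square of the steady-state solution, Wick's theorem gives two equal pairings and taking the real part gives a factor of $1/2$. Hence
\begin{equation}\label{eq:exact}
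\langle A_q^2\rangle=(4\pi G\rho_\phi)^2\int d^3v\,d^3\tilde v\;
\frac{f(\mathbf v)f(\tilde{\mathbf v})\,|\mathcal G|^2}{[\Omega_q^2-(\omega+\tilde\omega)^2]^2+4\eta^2(\omega+\tilde\omega)^2}.
\end{equation}
This expression involves no expansion in $C$, $mR$, $v$ or $1/\mathcal Q$.

For small $\chi$, Eqs.~\eqref{eq:inside}, \eqref{eq:higher} and \eqref{eq:g} give $|\mathcal G|^2=\mathcal F\tilde{\mathcal F}\,|g_q+O(\chi)|^2$. We keep the leading term from now on. The one-sided power spectrum of $S_q/I_q$ is then a convolution,
\begin{equation}\label{eq:P}
\mathcal P(\omega)=(4\pi G\rho_\phi g_q)^2\,(D*D)(\omega),
\end{equation}
where $D\,d\omega=4\pi v^2\mathcal F\bar f\,dv$ and $\bar f(v)$ is the average of $f$ over directions. For neutron stars $2\pi\alpha\gg v$, so $\mathcal F=2\pi\alpha/v$. With $d\omega=mv\,dv$, the focused spectrum is simply
\begin{equation}\label{eq:D}
D=8\pi^2GM\,\bar f(v).
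\end{equation}

Take a star at rest in a Maxwellian halo, $f=(2\pi\sigma^2)^{-3/2}e^{-v^2/2\sigma^2}$, and define the coherence time $\tau=1/(m\sigma^2)$. Then
\begin{equation}
D=\langle\mathcal F\rangle\,\tau e^{-(\omega-m)\tau}\quad(\omega>m),\qquad
\langle\mathcal F\rangle=\frac{\sqrt{8\pi}\,GMm}{\sigma}.
\end{equation}
It follows that $D*D=\langle\mathcal F\rangle^2\tau\,ye^{-y}$, where $y=(\omega-2m)\tau>0$. Without focusing the line shape would be $y^2e^{-y}/2$. Near resonance and for $\mathcal Q\gg1$, the denominator of Eq.~\eqref{eq:exact} is $4\Omega_q^2|y-z|^2/\tau^2$, where
\begin{equation}
z=(\Omega_q-2m)\tau+i\gamma,\qquad\gamma=\eta\tau\simeq\frac{1}{\mathcal Q\sigma^2}.
\end{equation}
The remaining integral follows from $\gamma/|y-z|^2={\rm Im}\,(y-z)^{-1}$ and $\int_0^\infty e^{-y}dy/(y-z)=e^{-z}E_1(-z)$, where $E_1$ is the exponential integral. The root mean square (RMS) amplitude is
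\begin{equation}\label{eq:main}
A_q^{\rm RMS}=2(2\pi)^{3/2}|g_q|\,\frac{G^2M\rho_\phi}{\Omega_q\sigma}\,\mathcal Q\sqrt{\mathcal R(z)},
\qquad
\mathcal R=\gamma^2\!\int_0^\infty\!\frac{ye^{-y}dy}{|y-z|^2}=\gamma\,{\rm Im}\!\left[ze^{-z}E_1(-z)\right].
\end{equation}

Bounding either factor in the integrand by its maximum gives $\mathcal R\le\min(1,\pi\gamma/e)$. The first value is approached for $\gamma\gg1$ at $\Omega_q=2m$, and the second for $\gamma\ll1$ at $\Omega_q=2m+m\sigma^2$. At the peak of the resonance, therefore,
\begin{equation}\label{eq:limits}
\mathcal Q\sqrt{\mathcal R}\simeq
\begin{cases}\mathcal Q,&\mathcal Q\ll\mathcal Q_c,\\[2pt]
\sqrt{\mathcal Q\mathcal Q_c},&\mathcal Q\gg\mathcal Q_c,\end{cases}
\qquad\mathcal Q_c=\frac{\pi}{e\sigma^2}.
\end{equation}
The amplitude scales as $\rho_\phi\mathcal Q/\sigma$ when the mode damps before the field decoheres, and as $\rho_\phi\sqrt{\mathcal Q}/\sigma^2$ otherwise. Equations~\eqref{eq:exact} and \eqref{eq:main} are our main results.

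\section{Observable Signatures}
\label{sec:obs}

\subsection{Surface Temperature}

Like ORS, we take the observable to be the adiabatic temperature change at the surface, $\Delta T/T=\nabla_{\rm ad}\Delta P/P$. Here $\nabla_{\rm ad}=(\Gamma_3-1)/\Gamma_1$ and $\Gamma_3$ is the third adiabatic exponent. Integrating the mode equation and the hydrostatic equation inward from the surface gives
\begin{equation}
e^{\lambda+2\nu}\Delta P=-A_q\int_r^R(Q+\Omega_q^2W)\zeta_q\,dr,\qquad P=\int_r^Rw\nu'\,dr .
\end{equation}
Their ratio as $r\to R$ is the standard surface condition~\cite{Gondek}, which implies
\begin{equation}\label{eq:T}
\left.\frac{\Delta T}{T}\right|_{\rm RMS}=\nabla_{\rm ad}\left[4+\frac{C+\Omega_q^2R^3/GM}{1-2C}\right]A_q^{\rm RMS}.
\end{equation}
Once $M$, $R$, $\Omega_q$ and $\mathcal Q$ are given, the stellar interior enters only through $g_q$.

We can evaluate $g_0$ analytically for a star of uniform density and constant $\Gamma_1$. In units with $R=1$, and to relative order $C$, the interior Schwarzschild solution gives
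\begin{align}
\Pi&=\frac{\Gamma_1\rho C}{2r^2}(1-r^2)\left[1-\tfrac52C(1-r^2)\right],&
W&=\frac{\rho}{r^2}\left[1-C+3Cr^2\right],\notag\\
Q&=\frac{4\rho C}{r^2}\left[1-\tfrac{13}{4}C+\tfrac72Cr^2\right],&
s&=r^3\left[1+\tfrac12C\left(1-\tfrac15r^2\right)\right].
\end{align}
Substituting $\zeta_0=r^3[1+C+aC(r^2-1)]$ into the mode equation and matching powers of $r$ gives $a=(2-6\Gamma_1)/(7\Gamma_1)$ and
\begin{equation}\label{eq:uniform}
\frac{\Omega_0^2R^3}{GM}=3\Gamma_1-4+\frac{53-54\Gamma_1}{7}\,C+O(C^2).
\end{equation}
As a check, this vanishes at $\Gamma_1=\frac43+\frac{19}{21}C$, which is Chandrasekhar's instability threshold~\cite{Chandra}. In Eq.~\eqref{eq:s} the leading-order weight is $r^4$, for which the mean of $r^2$ is $5/7$. Thus
\begin{equation}
g_0=1-\tfrac47C+\tfrac27aC+O(C^2)=1-\frac{4}{49}\left(10-\frac{1}{\Gamma_1}\right)C+O(C^2).
\end{equation}

This example also shows the cost of the Cowling approximation. Dropping the self-gravitational acceleration $4\pi G\rho\,\xi$ replaces $3\Gamma_1-4$ by $3\Gamma_1-1$ in Eq.~\eqref{eq:uniform}. For $\Gamma_1=2$, the resonant boson mass is then too large by a factor of $\sqrt{5/2}$, even in the Newtonian limit.

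For numerical values we adopt $M=1.4M_\odot$, $R=12$~km, $\Omega_0/2\pi=2.5$~kHz and $\nabla_{\rm ad}=0.4$, in a halo with $\sigma=150~{\rm km\,s^{-1}}$ and $\rho_\phi=7\times10^{-25}~{\rm g\,cm^{-3}}$. Resonance occurs at $m=5.2\times10^{-12}$~eV, where
\begin{equation}
\alpha=0.054,\qquad\chi=0.03,\qquad\langle\mathcal F\rangle=540,\qquad\mathcal Q_c=4.6\times10^6 .
\end{equation}
The tail $V\simeq6\alpha^2/x^2$ contributes about $12\alpha^2\ln(L/R)$ to the bracket in Eq.~\eqref{eq:u0}, so we expect the omitted $O(\chi)$ terms to be of order ten percent.

Table~\ref{tab:signal} lists the results. For $\mathcal Q\ll\mathcal Q_c$ the signal is several thousand times the estimate \eqref{eq:ORS}. Focusing accounts for a factor of $540$, and the rest comes from numerical factors that a scaling estimate omits. At the largest quality factors, decoherence cancels most of this gain.

\begin{table}[htbp]
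\caption{RMS response of the fiducial star at the peak of the resonance, from Eqs.~\eqref{eq:main}, \eqref{eq:limits} and \eqref{eq:T}. The middle columns are proportional to $g_0$ and are shown for $g_0=1$. The last row is the bound \eqref{eq:ceiling} for an age of $10$~Gyr.}
\label{tab:signal}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\mathcal Q$ & $\Delta R/R$ & $\Delta T/T$ & $\Delta T/T$ from Eq.~\eqref{eq:ORS}\\
\colrule
$10^2$ & $1.3\times10^{-34}$ & $4\times10^{-34}$ & $7\times10^{-38}$\\
$10^5$ & $1.3\times10^{-31}$ & $4\times10^{-31}$ & $7\times10^{-35}$\\
$10^9$ & $9\times10^{-29}$ & $3\times10^{-28}$ & $7\times10^{-31}$\\
$10^{13}$ & $9\times10^{-27}$ & $3\times10^{-26}$ & $7\times10^{-27}$\\
Any & $\le2.3\times10^{-22}$ & $\le7\times10^{-22}$ & No bound\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{A Damping-Independent Bound}

The quality factor spans eleven orders of magnitude and changes as the star cools. The star's velocity through the halo is also usually unknown. Both can be eliminated from the problem.

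By the Cauchy--Schwarz inequality, $D*D\le\int D^2d\omega$. Using Eq.~\eqref{eq:D} and $\bar f^{\,2}\le\overline{f^2}$,
\begin{equation}\label{eq:D2}
\int D^2d\omega\le(8\pi^2GM)^2\,m\int\frac{f(\mathbf v)^2}{4\pi v}\,d^3v\le\frac{4\pi G^2M^2m}{\sigma^4}.
\end{equation}
The last step holds for a Maxwellian with any mean velocity. The integral has the form of the Newtonian potential of a spherical Gaussian, whose magnitude is largest at its center.

Now let $\eta(t)\ge0$ be arbitrary. The part of $A_q$ driven since the star formed at $t=0$ is $\int_0^t\mathcal K(t,t')S_q(t')\,dt'/I_q$, where $\mathcal K$ is the Green function of Eq.~\eqref{eq:osc}. The quantity $\dot{\mathcal K}^2+\Omega_q^2\mathcal K^2$ equals $1$ at $t=t'$ and has time derivative $-4\eta\dot{\mathcal K}^2\le0$. Plancherel's theorem in $t'$ then gives
\begin{equation}\label{eq:planch}
\langle\dot A_q^2+\Omega_q^2A_q^2\rangle\le\pi\max\mathcal P\int_0^t\left(\dot{\mathcal K}^2+\Omega_q^2\mathcal K^2\right)dt'\le\pi t\max\mathcal P .
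\end{equation}
The squared amplitude averaged over a cycle is $\frac12(A_q^2+\dot A_q^2/\Omega_q^2)$. Combining Eqs.~\eqref{eq:P}, \eqref{eq:D2} and \eqref{eq:planch} for $2m\simeq\Omega_q$, we obtain, to leading order in $\chi$,
\begin{equation}\label{eq:ceiling}
A_q^{\rm RMS}\le4\pi^2|g_q|\,\frac{G^2M\rho_\phi}{\sigma^2}\sqrt{\frac{t}{\Omega_q}} .
\end{equation}
The bound is nearly sharp. For an undamped mode with $t\gg\tau$, the left side of Eq.~\eqref{eq:planch} tends to $\pi t\,\mathcal P(\Omega_q)$. A star at rest with $\Omega_q=2m+m\sigma^2$ then reaches a fraction $\sqrt{2/e}\approx0.86$ of the bound.

For the mode energy $E_q=2\pi I_q(\dot A_q^2+\Omega_q^2A_q^2)$, Eq.~\eqref{eq:gbounds} removes the dependence on the eigenfunction as well:
\begin{equation}
\frac{\langle E_q\rangle}{t}\le\frac{16\pi^4G^4M^2\rho_\phi^2\,\Omega_q\,\mathcal J}{\sigma^4}.
\end{equation}
For the fiducial star, with $\mathcal J\approx\frac35MR^2$, this is about $10^{-7}~{\rm erg\,s^{-1}}$.

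At the Galactic Center density adopted by ORS, $\rho_\phi=10^{-21}~{\rm g\,cm^{-3}}$, and with the same dispersion, Eqs.~\eqref{eq:T} and \eqref{eq:ceiling} give $\Delta T/T\lesssim10^{-18}g_0$ after $10$~Gyr. No reduction in the damping can make this signal observable.

\section{Conclusions}
\label{sec:concl}

We have calculated the radial response of a relativistic star to a ULDM halo, including the self-gravity of the mode, the propagation of the scalar on the stellar spacetime, and the spread of halo velocities. The fundamental mode has a positive coupling for every stable star. For neutron stars, focusing raises the driving by more than two orders of magnitude, and decoherence changes the growth from $\mathcal Q$ to $\sqrt{\mathcal Q}$ over more than half of the quoted logarithmic range of quality factors. For weakly damped stars, the best environments are those with the largest $\rho_\phi/\sigma^2$. The conclusion of ORS that the signal is out of reach survives, and it now follows from a bound that needs no model of dissipation.

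Our analysis does not cover rotation, non-radial modes, or direct couplings of the scalar to matter. The bound also does not apply to dark matter trapped around the star~\cite{Brito}, whose spectrum is discrete. Equation~\eqref{eq:overlap} does apply in that case. A cloud of mass $M_c$ in the hydrogenic ground state has $\rho_c=M_c(\alpha m)^3/\pi$, so Eq.~\eqref{eq:g} gives a resonant peak amplitude $|g_q|\alpha^4(M_c/M)\mathcal Q$ as long as the back-reaction on the cloud is negligible. Whether such a cloud can form and stay on resonance remains an open question.

\end{document}
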